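\documentclass[10pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}
\newcommand{\YB}{\textup{YB}}
\newcommand{\CYB}{\textup{CYB}}
\newcommand{\CR}{\textup{CR}}
\newcommand{\id}{\textup{id}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}

\title[A short proof of the folding and contraction theorem]{A short proof of the folding and contraction theorem for classical dynamical $r$-matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Stokman's theorem that folding and contracting an invariant, twisted symmetric classical dynamical $r$-matrix along an involution solves three coupled classical dynamical Yang-Baxter equations and a classical dynamical reflection equation.

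The proof uses a single tensor, the Yang-Baxter expression of $r$ with the involution applied to its first leg. Separating this tensor by symmetry and parity gives the three coupled equations and Stokman's fourth, non-dynamical equation. Taking the Jordan product of its first leg with the other two gives the reflection equation.
\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Let $\theta$ be an involutive automorphism of a complex associative algebra $U$ with multiplication map $m$, and let $\fa\subseteq U$ be a finite dimensional subspace on which $\theta$ acts by $-1$. Suppose that $r:\fa^*\to U\otimes U$ is an $\fa$-invariant solution of the classical dynamical Yang-Baxter equation $\YB(r)=0$ for which $\widetilde r:=(\theta\otimes\id)r$ is symmetric. The main theorem of Stokman's paper \cite{St} says that
\begin{equation}\label{triple}
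r^{\pm}:=\tfrac12(\widetilde r\pm r),\qquad \kappa:=\tfrac12m(\widetilde r)
\end{equation}
then solve three coupled classical dynamical Yang-Baxter equations $\CYB[t]=0$ ($t=1,2,3$), a non-dynamical equation $\CYB=0$, and a classical dynamical reflection equation $\CR=0$. Conversely, the first four of these equations imply $\YB(r)=0$. See \cite[Thms. 5.4 and 5.6]{St}, and Section \ref{Seq} for the formulas.

In this paper we prove the theorem, in the same generality, from two identities for the tensor $Z:=(\theta\otimes\id\otimes\id)\YB(r)$:
\begin{equation}\label{two}
Z=\bigl(\CYB[1]+\CYB[2]\bigr)+\bigl(\CYB-\CYB[3]\bigr),\qquad\quad J(Z)=2\,\CR.
\end{equation}
In the first identity, one bracket is symmetric and the other skew-symmetric in the first two legs, and each bracket has one even and one odd summand. So $Z$ vanishes exactly when all four summands do. In the second identity, $J:U^{\otimes3}\to U^{\otimes2}$ is the linear map sending $a\otimes w$ to the Jordan product of $a\otimes1+1\otimes a$ and $w$.

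We briefly recall the history. The coupled equations and the reflection equation were found by Stokman and Reshetikhin \cite[\S6]{SR} as the consistency conditions of the asymptotic boundary Knizhnik-Zamolodchikov-Bernard (KZB) equations. There $r$ is Felder's \cite{F} trigonometric $r$-matrix, and the proof rests on the theory of $N$-point spherical functions. See \cite{RS} for non-split real groups.

The only earlier proof for general $(U,\theta,r)$ that we know of is the one in \cite{St}. It first writes each of the four folded expressions as a signed average of four twisted and permuted copies of $\YB(r)$ \cite[Prop. 5.3]{St}. Each of these four identities involves twelve commutators and twelve derivative terms, and a fifth identity \cite[Lem. 4.1]{St} gives the converse. The reflection equation is then deduced from the coupled equations by a computation in $U^{\otimes4}$, which uses three auxiliary commutator formulas and leaves a remainder that is cancelled by a fourth \cite[Prop. 5.5]{St}. Here one expansion of $Z$ replaces the first five identities. The reflection equation comes directly from $\YB(r)=0$, without the coupled equations, a fourth tensor leg or a remainder. Its quadratic terms are all handled by the rule $v[v,w]+[v,w]v=[v^2,w]$.

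Several ingredients are due to others. The tensor $Z$ and the parity of the first leg both occur in \cite[\S5]{St}, and the first identity in \eqref{two} is a twisted form of \cite[Lem. 4.1]{St}. Our observation is that its summands cannot cancel. The idea of reaching $\CR$ by multiplying legs of Yang-Baxter expressions is also taken from \cite{St}. Symmetrised products of legs appear in Skrypnyk's \cite{Skr} non-dynamical Gaudin Hamiltonians, and hence in the proof that they commute; see also \cite[\S5.1]{AMS}. No result from these papers is used in our proof.

The paper is organised as follows. Section \ref{Seq} lists the equations. The whole proof is in Subsections \ref{Sfold} and \ref{Scon}, which also cover the extension with boundary terms. Subsection \ref{Sfourth} is a supplement, in which we determine when the three coupled equations hold without the fourth. Section \ref{Sex} gives examples for simple Lie algebras, and points out two statements about examples in \cite[\S6]{St} that need to be amended.

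\medskip
\noindent
{\it Conventions:} Algebras are unital, and algebras and tensor products are over $\mathbb{C}$. An involution is an automorphism whose square is the identity. Results in \cite{St} are numbered as in the arXiv version.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The coupled Yang-Baxter and reflection equations}\label{Seq}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Fix an associative algebra $U$ and a finite dimensional subspace $\fa\subseteq U$. The elements of $\fa$ need not commute. Write $\mathcal{M}$ for the field of meromorphic functions on $\fa^*$. By a function $\fa^*\to V$ we always mean an element of the algebraic tensor product $\mathcal{M}\otimes V$, and linear maps are extended $\mathcal{M}$-linearly.

We use the standard leg notation. For example, $u_1=u\otimes1$ and $u_2=1\otimes u$ in $U^{\otimes2}$, while $(a\otimes b)_{31}=b\otimes1\otimes a$ in $U^{\otimes3}$. Choose a basis $\{x_k\}_k$ of $\fa$ and let $\partial_k$ be the derivative along the $k$-th vector of the dual basis. For a tensor-valued function $f$ put
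\[
E_i(f):=\sum_k(x_k)_i\,\partial_kf.
\]
The following expressions are those of \cite[\S\S3--4]{St}.

\begin{defi}\label{defeq}
For $r,r^+,r^-:\fa^*\to U^{\otimes2}$ set
\begin{align*}
\YB(r)&:=[r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}]+E_1(r_{23})-E_2(r_{13})+E_3(r_{12}),\\
\CYB[1]&:=[r_{12}^+,r_{13}^+]+[r_{12}^+,r_{23}^+]-[r_{13}^+,r_{23}^-]+E_3(r_{12}^+)-E_2(r_{13}^+),\\
\CYB[2]&:=[r_{12}^-,r_{13}^+]+[r_{12}^-,r_{23}^+]+[r_{13}^-,r_{23}^+]+E_3(r_{12}^-)-E_1(r_{23}^+),\\
\CYB[3]&:=-[r_{12}^+,r_{13}^-]+[r_{12}^-,r_{23}^-]+[r_{13}^-,r_{23}^-]+E_2(r_{13}^-)-E_1(r_{23}^-),\\
\CYB&:=[r_{12}^-,r_{13}^-]-[r_{12}^+,r_{23}^-]+[r_{13}^+,r_{23}^+].
\end{align*}
For algebras $A_\ell,A_r$ and $\kappa:\fa^*\to A_\ell\otimes U\otimes A_r$ define the $A_\ell\otimes U^{\otimes2}\otimes A_r$-valued function
\[
\CR(\kappa):=[\kappa_1+r^-,\kappa_2+r^+]+E_2(\kappa_1+r^-)-E_1(\kappa_2+r^+),
\]
where the subscripts refer to the two copies of $U$.
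\end{defi}

We take $A_\ell=A_r=\mathbb{C}$ except in Corollary \ref{boundary}. The function $r$ is {\it $\fa$-invariant} if $[x_1+x_2,r]=0$, and the pair $(r^+,r^-)$ is {\it $\fa$-compatible} if $[x_1,r^+]=[x_2,r^-]$. In both conditions $x$ runs over $\fa$ and the subscripts denote legs.

\begin{rema}
By \cite[Cor. 3.4]{St}, the operators
\[
\sum_k(x_k)_i\partial_k-\sum_{j<i}r^+_{ji}-\kappa_i-\sum_{j>i}r^-_{ij}\qquad(1\leq i\leq N)
\]
commute for all $N$ precisely when $(r^+,r^-)$ is $\fa$-compatible and $\CYB[1]$, $\CYB[2]$, $\CYB[3]$ and $\CR(\kappa)$ vanish. This explains the interest of the equations, but we will not use it.
\end{rema}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Folding and contracting along an involution}\label{Smain}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Let $\theta$ be an involution of $U$ with $(\pm1)$-eigenspaces $U^\pm$, and write $\theta_i$ for its action on the $i$-th leg. Throughout this section we assume that
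\begin{enumerate}
\item $\fa\subseteq U^-$,
\item $r:\fa^*\to U^{\otimes2}$ is {\it $\theta$-twisted symmetric}, that is, $\widetilde r=\theta_1(r)$ satisfies $\widetilde r_{21}=\widetilde r$.
\end{enumerate}
Condition (2) is equivalent to $(\theta\otimes\theta)r=r_{21}$. We define $r^\pm$ and $\kappa$ by \eqref{triple}, and abbreviate
\[
s:=\widetilde r,\qquad p:=r^+,\qquad q:=r^-.
\]
Thus $s=p+q$, $r=p-q$, $\theta_1(p)=p$ and $\theta_1(q)=-q$.

The automorphism $\theta_1$ of $U^{\otimes3}$ sends $r_{1j}$ to $s_{1j}$, fixes $r_{23}$ and changes the sign of $(x_k)_1$. Hence $Z:=\theta_1(\YB(r))$ is given by
\begin{equation}\label{Z}
Z=[s_{12},s_{13}]+[s_{12}+s_{13},r_{23}]-E_1(r_{23})+E_3(s_{12})-E_2(s_{13}).
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Folding}\label{Sfold}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Call a tensor {\it even} if $\theta_1$ fixes it, and {\it odd} if $\theta_1$ changes its sign.

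\begin{prop}\label{propfold}
Put $S:=\CYB[1]+\CYB[2]$ and $A:=\CYB-\CYB[3]$.
\begin{enumerate}
\item $S_{213}=S$, $A_{213}=-A$ and $Z=S+A$.
\item $\CYB[1]$ and $\CYB$ are even, while $\CYB[2]$ and $\CYB[3]$ are odd.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Collecting $p_{12}+q_{12}=s_{12}$ in Definition \ref{defeq} gives
\begin{align*}
S&=[s_{12},p_{13}+p_{23}]+[q_{13},p_{23}]-[p_{13},q_{23}]-E_1(p_{23})-E_2(p_{13})+E_3(s_{12}),\\
A&=[s_{12},q_{13}-q_{23}]+[p_{13},p_{23}]-[q_{13},q_{23}]+E_1(q_{23})-E_2(q_{13}).
\end{align*}
Since $s_{21}=s_{12}$, exchanging the labels $1$ and $2$ fixes the first line and changes the sign of the second. The sum of the two lines is
\[
[s_{12},s_{13}+r_{23}]+[s_{13},r_{23}]-E_1(r_{23})-E_2(s_{13})+E_3(s_{12}),
\]
which is \eqref{Z}.

(2) The factors $q_{12}$, $q_{13}$ and $(x_k)_1$ are odd, the other factors are even, and differentiation preserves parity. Each term of $\CYB[2]$ and $\CYB[3]$ has exactly one odd factor. Each term of $\CYB[1]$ and $\CYB$ has none or two.
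\end{proof}

\begin{thm}[{\cite[Thm. 5.4]{St}}]\label{thmfold}
The following are equivalent.
\begin{enumerate}
\item $\YB(r)=0$.
\item $\CYB[1]=\CYB[2]=\CYB[3]=\CYB=0$.
\end{enumerate}
\end{thm}
\begin{proof}
Condition (1) means $Z=0$. By Proposition \ref{propfold}(1) this is equivalent to $S=A=0$. By Proposition \ref{propfold}(2), the even and odd parts of these two equations are the four equations in (2).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Contraction}\label{Scon}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
In any associative algebra the Jordan product $v\bullet w:=\frac12(vw+wv)$ satisfies
\begin{equation}\label{rule}
v\bullet[v,w]=\tfrac12[v^2,w].
\end{equation}
Define the linear map $J:U^{\otimes3}\to U^{\otimes2}$ by $J(a\otimes w):=(a_1+a_2)\bullet w$ for $a\in U$ and $w\in U^{\otimes2}$. Equivalently,
\begin{equation}\label{J}
J(a\otimes b\otimes c)=(a\bullet b)\otimes c+b\otimes(a\bullet c).
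\end{equation}

\begin{prop}\label{propcon}
If $r$ is $\fa$-invariant, then $(r^+,r^-)$ is $\fa$-compatible and
\[
J(Z)=2\,\CR(\kappa).
\]
\end{prop}
\begin{proof}
The $\fa$-invariance and its image under $\theta_1$ read
\begin{equation}\label{inv}
[x\otimes1+1\otimes x,r]=0,\qquad[1\otimes x-x\otimes1,s]=0\qquad(x\in\fa).
\end{equation}
Subtracting gives $[x\otimes1,p]=[1\otimes x,q]$, which is the $\fa$-compatibility.

Symmetric tensors are spanned by squares $u\otimes u$. So there are finitely many $u\in U$ and coefficients $f_u\in\mathcal{M}$ with
\[
s=\sum_uf_u\,u\otimes u,\qquad\kappa=\tfrac12\sum_uf_u\,u^2.
\]
We apply $J$ to \eqref{Z} term by term. For the two commutators, \eqref{rule} gives
\begin{align}
J\bigl([s_{12},s_{13}]\bigr)&=\sum_{u,v}f_uf_v\,J\bigl([u,v]\otimes u\otimes v\bigr)\notag\\
&=\tfrac12\sum_{u,v}f_uf_v\bigl([u^2,v]\otimes v+u\otimes[u,v^2]\bigr)=[\kappa_1,s]+[s,\kappa_2],\label{c1}\\
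J\bigl([s_{12}+s_{13},r_{23}]\bigr)&=\sum_uf_u\,(u_1+u_2)\bullet[u_1+u_2,r]\notag\\
&=\tfrac12\sum_uf_u\,[(u_1+u_2)^2,r]=[\kappa_1+s+\kappa_2,r].\label{c2}
\end{align}
For the derivative terms, note that \eqref{inv} also holds with $\partial_kr$ and $\partial_ks$ in place of $r$ and $s$, and that the Jordan product of commuting elements is their ordinary product. Therefore
\begin{align}
J\bigl(-E_1(r_{23})\bigr)&=-\sum_k\bigl((x_k)_1+(x_k)_2\bigr)\bullet\partial_kr=-E_1(r)-E_2(r),\label{c3}\\
J\bigl(E_3(s_{12})-E_2(s_{13})\bigr)&=\sum_{k,u}(\partial_kf_u)\bigl(u^2\otimes x_k-x_k\otimes u^2\bigr)+\sum_k\bigl((x_k)_2-(x_k)_1\bigr)\bullet\partial_ks\notag\\
&=2E_2(\kappa_1)-2E_1(\kappa_2)+E_2(s)-E_1(s).\label{c4}
\end{align}
Adding \eqref{c1}--\eqref{c4} we obtain
\[
J(Z)=[\kappa_1,s+r]+[s-r,\kappa_2]+[s,r]+E_2(2\kappa_1+s-r)-E_1(2\kappa_2+s+r).
\]
This equals $2\,\CR(\kappa)$, because $s\pm r=2r^\pm$, $[s,r]=2[r^-,r^+]$ and $[\kappa_1,\kappa_2]=0$.
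\end{proof}

We arrive at the folding and contraction theorem.

\begin{thm}[{\cite[Thms. 5.4 and 5.6]{St}}]\label{main}
Let $\theta$ be an involution of $U$ with $\fa\subseteq U^-$, and let $r:\fa^*\to U^{\otimes2}$ be an $\fa$-invariant, $\theta$-twisted symmetric solution of $\YB(r)=0$. Define $r^\pm$ and $\kappa$ by \eqref{triple}. Then $(r^+,r^-)$ is $\fa$-compatible and
\[
\CYB[1]=\CYB[2]=\CYB[3]=\CYB=0,\qquad\CR(\kappa)=0.
\]
\end{thm}
\begin{proof}
Apply Theorem \ref{thmfold}, and Proposition \ref{propcon} with $Z=0$.
\end{proof}

Boundary terms can now be added by the argument of \cite[\S4]{St}, which we include for completeness. Take $A_\ell=A_r=U^+$ and label these two legs by $0$ and $0'$.

\begin{cor}[{\cite[Cor. 5.8]{St}}]\label{boundary}
Keep the assumptions of Theorem \ref{main}. For each $B\subseteq\{0,0'\}$ the function
\[
\kappa^B:=\kappa_1+\sum_{b\in B}r^+_{b1}:\ \fa^*\to U^+\otimes U\otimes U^+
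\]
satisfies $\CR(\kappa^B)=0$.
\end{cor}
\begin{proof}
Tensors placed in disjoint sets of legs commute, so
\[
\CR(\kappa^B)=\CR(\kappa)+\sum_{b\in B}\Bigl([p_{b1},p_{b2}]+[p_{b1},p_{12}]+[q_{12},p_{b2}]+E_2(p_{b1})-E_1(p_{b2})\Bigr).
\]
The summand indexed by $b$ is $\CYB[1]_{b12}$. Hence the right hand side vanishes by Theorem \ref{main}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{The role of the fourth equation}\label{Sfourth}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Propositions \ref{propfold} and \ref{propcon} do not assume $\YB(r)=0$. They also show how far this assumption can be relaxed when $\CYB=0$ is not required. Write $\wedge^3U^+$ for the space of alternating tensors in $(U^+)^{\otimes3}$.

\begin{prop}\label{sharp}
We have $\CYB[1]=\CYB[2]=\CYB[3]=0$ if and only if $\YB(r)$ takes values in $\wedge^3U^+$. If this is the case and $r$ is $\fa$-invariant, then $\CR(\kappa)=0$.
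\end{prop}
\begin{proof}
Put $Y:=\YB(r)$. If $Y$ takes values in $\wedge^3U^+$, then $Z=Y$ is even and alternating. So $S=0$ and $A$ is even, which gives the three coupled equations. Moreover $J(Z)=0$, since the first term of \eqref{J} is symmetric in $a,b$ and the second in $a,c$. By Proposition \ref{propcon} this proves the last assertion.

Conversely, the three coupled equations give $Z=A=\CYB$. This tensor is even, so $Y=Z$. It is also skew-symmetric in the first two legs, so $Y$ is fixed by both $\theta_1$ and $\theta_2$. On the other hand, $(\theta\otimes\theta)r=r_{21}$ and $\fa\subseteq U^-$ give
\[
\theta_1\theta_2\theta_3(Y)=[r_{21},r_{31}]+[r_{21},r_{32}]+[r_{31},r_{32}]-E_1(r_{32})+E_2(r_{31})-E_3(r_{21})=-Y_{321}.
\]
Thus $Y_{321}=-\theta_3(Y)$ is fixed by $\theta_1$, which means that $\theta_3(Y)=Y$. We conclude that $Y$ takes values in $(U^+)^{\otimes3}$ and that $Y_{213}=Y_{321}=-Y$.
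\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Examples}\label{Sex}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Let $U$ be the universal enveloping algebra of a complex simple Lie algebra $\fg$. Fix a Cartan subalgebra $\fh$, with roots $R$, positive roots $R^+$ and simple roots $\Delta$. Let $t_\alpha\in\fh$ correspond to $\alpha\in R$ under the Killing form, and choose $e_\alpha\in\fg_\alpha$ with $[e_\alpha,e_{-\alpha}]=t_\alpha$. Write $\varpi\in S^2\fg$ and $\varpi_\fh\in S^2\fh$ for the tensors representing the Killing form and its restriction to $\fh$.

Let $\Gamma\subseteq\Delta$, and let $\fa\subseteq\fh$ be a subspace containing $t_\alpha$ for all $\alpha\in\Gamma$. For $\lambda\in\fa^*$ put
\[
r_\Gamma(\lambda):=\tfrac12\varpi_\fh+\sum_{\alpha\in R}c_\alpha(\lambda)\,e_\alpha\otimes e_{-\alpha},\qquad
c_\alpha(\lambda):=
\begin{cases}
(1-e^{-\lambda(t_\alpha)})^{-1}&\text{if }\alpha\in\mathbb{Z}\Gamma,\\
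1&\text{if }\alpha\in R^+\setminus\mathbb{Z}\Gamma,\\
0&\text{otherwise.}
\end{cases}
\]
This function is $\fh$-invariant. For $\fa=\fh$ it satisfies $\YB(r_\Gamma)=0$ by \cite[Chpt. 3]{EV}; see also \cite{S}. The same then holds for every $\fa$ as above, since $\sum_kx_k\partial_k(\lambda(t_\alpha))=t_\alpha$ whenever $t_\alpha\in\fa$.

\begin{cor}\label{examples}
Let $\theta$ be an involution of $\fg$ that stabilises $\fh$ and acts by $-1$ on $\fa$. Suppose that $\theta(\fg_\alpha)=\fg_{-\nu(\alpha)}$ for all $\alpha\in R$, where $\nu$ is a diagram automorphism fixing $\Gamma$ pointwise. Then Theorem \ref{main} and Corollary \ref{boundary} apply to $r_\Gamma$.
\end{cor}
\begin{proof}
Since $\theta$ preserves the Killing form, $\theta\otimes\theta$ fixes $\varpi_\fh$ and sends $e_\alpha\otimes e_{-\alpha}$ to $e_{-\nu(\alpha)}\otimes e_{\nu(\alpha)}$. As $c_{\nu(\alpha)}=c_\alpha$, it follows that $(\theta\otimes\theta)r_\Gamma=(r_\Gamma)_{21}$.
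\end{proof}

The case $\nu=\id$ is that of Chevalley involutions. It gives the triples of \cite[Thm. 6.14]{St} for which the additional parameter $r_{\mathfrak t}$ of that paper is zero.

\begin{rema}
Two statements in \cite[\S6]{St} need to be amended. Neither affects the general theorem.

(1) According to \cite[Thm. 6.10]{St}, if one of Schiffmann's \cite{S} $r$-matrices is twisted symmetric for an involution stabilising $\fh$, then this involution is a Chevalley involution. However, let $\fg=\mathfrak{sl}_3$, $\Gamma=\emptyset$ and $\fa=0$, and let $\theta$ be conjugation by the antidiagonal permutation matrix. Then $r_\emptyset$ belongs to Schiffmann's family and is $\theta$-twisted symmetric by the proof above, although $\theta$ fixes $\textup{diag}(1,-2,1)\in\fh$.

(2) In \cite[Thm. 6.14]{St} a constant symmetric tensor $r_{\mathfrak t}\in S^2\fh$ is added to $r_\Gamma$. For any $z\in S^2\fh$, the $\fh$-invariance of $r_\Gamma$ gives
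\[
\YB(r_\Gamma+z)=[z_{12}-z_{23},(r_\Gamma)_{13}]=2\sum_{\alpha\in R}c_\alpha\,e_\alpha\otimes(\alpha\otimes\id)(z)\otimes e_{-\alpha}.
\]
For $z\neq0$ this tensor is nonzero and not alternating. By Proposition \ref{sharp} the folded pair then fails to solve the coupled equations, so one has to take $r_{\mathfrak t}=0$.
\end{rema}

\begin{rema}
The fourth equation does not follow from the other three. Indeed, for $\theta=\id$, $\fa=0$ and $r=\varpi$, the tensor $\YB(r)=[\varpi_{13},\varpi_{23}]$ is a nonzero element of $\wedge^3\fg$. By Proposition \ref{sharp} the three coupled equations and the reflection equation hold, while $\CYB\neq0$ by Theorem \ref{thmfold}.
\end{rema}

\end{document}
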